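\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\bbz{{\mathbb Z}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\gr{\operatorname{gr}}
\newcommand\tet{{\boxtimes}}
\newcommand\slt{{\mathfrak{sl}_2}}

\begin{document}

\title{Automorphisms and comultiplications for the $q$-tetrahedron algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all homomorphisms from the $q$-tetrahedron algebra to
tensor products of such algebras, over any field and for parameters
which are not roots of unity. As a consequence, we find its
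automorphism group and prove that it has no Hopf algebra structure.
This solves Problems 19.2 and 19.3 of Ito and Terwilliger \cite{IT}.
\end{abstract}

\maketitle

\section{Introduction}
For twenty years the $q$-tetrahedron algebra has served as a link
between quantum affine algebras, tridiagonal pairs and
distance-regular graphs (see \cite{FN, IT, ITinv, ITdrg, Ter2021}).
Roughly speaking, it glues four copies of the quantum group
$U_q(\slt)$ along the edges of a tetrahedron.

Let $k$ be a field and let $q\in k$ be nonzero and not a root of
unity. Put $[3]=q^2+1+q^{-2}$ and
$$S(y,z)=y^3z-[3]y^2zy+[3]yzy^2-zy^3.$$
The \emph{$q$-tetrahedron algebra} $\tet_q$ of \cite[Definition
6.1]{IT} is the unital $k$-algebra with eight generators $x_{ij}$,
where $i,j\in\bbz_4$ and $j-i\in\{1,2\}$, and with the relations
\begin{align*}
x_{ij}x_{ji}&=1 && \text{if } j-i=2,\\
qx_{hi}x_{ij}-q^{-1}x_{ij}x_{hi}&=q-q^{-1} && \text{if }
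(i-h,j-i)\in\{(1,1),(1,2),(2,1)\},\\
S(x_{i,i+1},x_{i+2,i+3})&=0 && \text{for } i\in\bbz_4 .
\end{align*}
It has the automorphisms $\rho:x_{ij}\mapsto x_{i+1,j+1}$ and
$\sigma:x_{ij}\mapsto -x_{ij}$, and the characters
$\varepsilon_{\pm}:x_{ij}\mapsto\pm1$.

Let us recall how this algebra arose and what is known about it.
Hartwig and Terwilliger \cite{HT} presented the three-point loop
algebra $\slt\otimes k[t,t^{-1},(t-1)^{-1}]$ by generators attached
to the edges of a tetrahedron. Using the equitable presentation of
$U_q(\slt)$ from \cite{ITW}, Ito and Terwilliger \cite{IT}
introduced $\tet_q$ as a $q$-analogue of its enveloping algebra.
They constructed homomorphisms to $\tet_q$ from $U_q(\slt)$, from
the quantum loop algebra of $\slt$ and from the positive part of the
quantum affine algebra, and they described the finite dimensional
irreducible modules. Miki \cite{Miki} gave a tensor product
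decomposition of $\tet_q$ and compared its modules with those of the
quantum loop algebra. The evaluation modules were studied in
\cite{IRT}. Terwilliger \cite{Ter2017} described the subalgebra
$\square_q$ generated by the four elements $x_{i,i+1}$ and embedded
the $q$-Onsager algebra into it.

The enveloping algebra of the three-point loop algebra is a Hopf
algebra, and so are $U_q(\slt)$ and the quantum loop algebra. One is
therefore led to ask whether $\tet_q$ is itself a quantum group. In
\cite[Problem 19.2]{IT}, Ito and Terwilliger asked for all Hopf
algebra structures on $\tet_q$, and in \cite[Problem 19.3]{IT} they
asked for its automorphism group. As far as we know, both problems
have remained open. Automorphism groups have been computed for many
other quantum algebras, see for instance Alev and Chamarie \cite{AC}
and Yakimov \cite{Ya}. For $U_q(\slt)$, the classical approach is to
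find the units first and then the weight vectors, and we start in
the same way. However, the units $x_{02}$ and $x_{13}$ of $\tet_q$
generate a free group $F$ of rank two, so there is no weight
decomposition, and a homomorphism could a priori send these two
units to arbitrary words in $F$.

In this paper we solve both problems by determining all algebra
homomorphisms
$$\varphi:\tet_p\longrightarrow\tet_{q_1}\otimes\cdots\otimes\tet_{q_n},$$
where none of the parameters is a root of unity. We prove that
$\varphi$ is either one of the characters $\varepsilon_\pm$ or an
isomorphism onto a single tensor factor, and we list these
isomorphisms (Theorems \ref{onefactor} and \ref{manyfactors}). The
method is to filter $\tet_q$ by the degree in the $x_{i,i+1}$ and to
examine the second highest term of an eigenvector of a unit. This
term records the reduced word of the unit.

The case $n=1$ gives
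$$\Aut(\tet_q)\cong\{\pm1\}\times(F\rtimes\bbz_4),$$
where $F$ acts by inner automorphisms, $\bbz_4$ is generated by
$\rho$, and $\{\pm1\}\subseteq k^\times$ corresponds to $\sigma$. It
also shows that $\tet_p\cong\tet_q$ exactly when $p^2=q^{\pm2}$, and
that every injective endomorphism of $\tet_q$ is bijective. The case
$n=2$ shows that $\tet_q$ has no counital comultiplication,
coassociative or not. In particular, it has no Hopf algebra
structure.

\section{Units in tensor products of $q$-tetrahedron algebras}
All algebras and homomorphisms are unital and defined over $k$. All
parameters $p,q,q_s$ are nonzero and are not roots of unity. For a
unit $u$, we write $\Ad(u)X=uXu^{-1}$. Put $Q=q^2$, and for
$i\in\bbz_4$ put $a_i=x_{i,i+1}$ and $d_i=x_{i,i+2}$. The defining
relations of $\tet_q$ are equivalent to the following:
\begin{enumerate}
\item[(R1)] $d_id_{i+2}=1$;
\item[(R2)] $\Ad(d_i)(a_i-d_i)=Q(a_i-d_i)$ and
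$\Ad(d_{i-1})(a_i-d_{i-1})=Q^{-1}(a_i-d_{i-1})$;
\item[(R3)] $w_i:=a_{i+1}a_i-Qa_ia_{i+1}-(1-Q)=0$;
\item[(R4)] $S(a_i,a_{i+2})=0$.
\end{enumerate}
Indeed, the two equations in (R2) are the relations for the pairs
$(d_{i+2},a_i)$ and $(a_i,d_{i+1})$, multiplied by units. Thus
$\tet_q$ depends only on $Q$, and we identify $\tet_{-q}$ with
$\tet_q$. The relations also show that there is an isomorphism
$$\theta:\tet_{q^{-1}}\longrightarrow\tet_q,\qquad
d_j\mapsto d_{-j},\quad a_j\mapsto a_{1-j}.$$

Let $F$ be the free group on $d_0,d_1$, with $d_2=d_0^{-1}$ and
$d_3=d_1^{-1}$. Define four distinct characters $\chi_i:F\to
k^\times$ by $\chi_i(d_i)=\chi_i(d_{i+1})=Q$. Then
$\chi_{i+2}=\chi_i^{-1}$. For $d\in\{d_0,d_1\}$, exactly one of
$d_i,d_{i-1}$ lies in $\{d,d^{-1}\}$, and we denote it by $d^{(i)}$.
In this notation, (R2) says that for both choices of $d$,
\begin{equation}\label{eigen}
\Ad(d)e_i=\chi_i(d)e_i,\qquad\text{where } e_i=a_i-d^{(i)}.
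\end{equation}
From the definitions we have
\begin{equation}\label{values}
d^{(i+2)}=(d^{(i)})^{-1},\qquad \chi_i(d^{(i+1)})=Q,\qquad
\chi_{i+1}(d^{(i)})=Q^{-1},
\end{equation}
and
\begin{equation}\label{pairs}
\{(d^{(i)},\chi_i(d))\mid i\in\bbz_4\}=\{d,d^{-1}\}\times\{Q,Q^{-1}\}.
\end{equation}

We need some standard notions from \cite[Chapter 1]{Lu}. Grade the
free algebra $k\langle E_1,E_2\rangle$ by $|E_i|=\alpha_i$, and use
the symmetric form with $(\alpha_i,\alpha_i)=2$ and
$(\alpha_1,\alpha_2)=-2$. Give its tensor square the product
$$(y\otimes z)(y'\otimes z')=q^{(|z|,|y'|)}yy'\otimes zz',$$
and let $r$ be the coassociative algebra homomorphism with
$r(E_i)=E_i\otimes1+1\otimes E_i$. The elements $S(E_1,E_2)$ and
$S(E_2,E_1)$ are primitive for $r$. Equivalently, in any algebra,
\begin{equation}\label{primitive}
S(X_1+Y_1,X_2+Y_2)=S(X_1,X_2)+S(Y_1,Y_2)
\end{equation}
whenever $Y_iX_j=q^{(\alpha_i,\alpha_j)}X_jY_i$ for all $i,j$. Hence
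$r$ descends to the quotient $A_q$ of $k\langle E_1,E_2\rangle$ by
these two elements. Note that $A_q=A_{q^{-1}}$ as algebras.

Write $\partial_i(y)\otimes E_i$ and $E_i\otimes\partial'_i(y)$ for
the components of $r(y)$ whose second, respectively first, factor
has degree $\alpha_i$. Then
$\partial_iE_j=\partial'_iE_j=\delta_{ij}$ and
$$\partial_i(yz)=q^{(\alpha_i,|z|)}\partial_i(y)z+y\partial_i(z),\qquad
\partial'_i(yz)=\partial'_i(y)z+q^{(\alpha_i,|y|)}y\partial'_i(z).$$
These operators kill $S(E_1,E_2)$ and $S(E_2,E_1)$, and they act on
$A_q$.

The next lemma is a case of the quantum Gabber--Kac theorem (see
\cite[Chapter 33]{Lu} and \cite{Ro}). We include a proof which is
valid over any field. It follows the pattern of \cite{GK}, with the
square of the antipode in place of the Casimir operator.

\begin{lemma}\label{nondeg}
If $x\in A_q$ and $\partial_1x=\partial_2x=0$, then $x\in k$.
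\end{lemma}
\begin{proof}
Suppose not. Choose a nonzero homogeneous $x$ with
$\partial_1x=\partial_2x=0$ whose total degree $m>0$ is minimal, and
put $\beta=|x|$. Clearly $m\geq2$. By coassociativity,
$(1\otimes\partial_i)r(x)=r(\partial_ix)=0$. The minimality of $m$
then gives $r(x)=x\otimes1+1\otimes x$. In particular,
$\partial'_ix=0$. The antipode of $A_q$ is given by
$$\gamma(E_{i_1}\cdots E_{i_m})=(-1)^m
q^{\sum_{a<b}(\alpha_{i_a},\alpha_{i_b})}E_{i_m}\cdots E_{i_1},$$
so $\gamma^2(x)=q^{(\beta,\beta)-2m}x$. Since $x$ is primitive,
$\gamma(x)=-x$. Hence $(\beta,\beta)=2m>0$, and there is an $i$ with
$t:=(\alpha_i,\beta)>0$.

Put $\ad(y)=E_iy-q^{(\alpha_i,|y|)}yE_i$, so that
$\ad(yz)=\ad(y)z+q^{(\alpha_i,|y|)}y\ad(z)$. For $j\neq i$ we have
$\ad^3(E_j)=S(E_i,E_j)=0$. Therefore $\ad$ preserves the subalgebra
$C$ generated by $E_j,\ad(E_j),\ad^2(E_j)$ and is locally nilpotent
on it, and $A_q=\sum_{l\geq0}CE_i^l$. Since $\partial_iy=0$ implies
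$\partial_i\ad(y)=0$, we have $\partial_iC=0$. Write $x=\sum_{l\leq
L}c_lE_i^l$ with $c_l\in C$ and $c_L\neq0$. Then $\partial_i^Lx$ is
a nonzero multiple of $c_L$. So $L=0$, and $\ad^l(x)=0$ for large
$l$.

On the other hand,
$\partial'_i\ad(y)=(1-Q^{(\alpha_i,|y|)})y+Q\ad(\partial'_iy)$. By
induction on $l\geq1$, this gives
$$\partial'_i\ad^l(x)=(1+Q+\cdots+Q^{l-1})(1-Q^{t+l-1})\ad^{l-1}(x).$$
The scalar is nonzero. Hence $\ad^l(x)\neq0$ for all $l$, which is a
contradiction.
\end{proof}

For decompositions of the following kind, see \cite{Miki} and
\cite{Ter2017}. We prove the form that we will use.

\begin{Prop}\label{decomposition}
Map two copies of $A_q$ to $\tet_q$ by $(E_1,E_2)\mapsto(a_0,a_2)$
and $(E_1,E_2)\mapsto(a_1,a_3)$. Then multiplication induces a
linear isomorphism
$$A_q\otimes A_q\otimes kF\longrightarrow\tet_q.$$
\end{Prop}
\begin{proof}
Let $T=k\langle a_0,a_1,a_2,a_3\rangle$, and let $\Pi$ be the
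algebra defined by (R1) and (R2) alone. We read its relations as the
rewriting rules
$$d^{\pm1}d^{\mp1}\to1,\qquad
d^{\pm1}a_i\to\chi_i(d)^{\pm1}a_id^{\pm1}
+(1-\chi_i(d)^{\pm1})d^{(i)}d^{\pm1}.$$
Order words first by the number of letters $a_i$, then by length,
and then lexicographically with the $a_i$ smallest. The rules
decrease words. The only ambiguities are $d^{\pm1}d^{\mp1}d^{\pm1}$
and $d^{\pm1}d^{\mp1}a_i$, and they resolve. By the diamond lemma
\cite{Be}, $\Pi=T\otimes kF$ as a vector space.

Fix $d\in\{d_0,d_1\}$ and substitute $a_i=d^{(i)}+e_i$ in $\Pi$. By
\eqref{eigen} and \eqref{values}, the mixed terms in $w_i$ cancel,
and
$$w_i=e_{i+1}e_i-Qe_ie_{i+1}+(1-Q)(d^{(i)}d^{(i+1)}-1).$$
If $d=d_i^{\pm1}$, then $\chi_i(d)\chi_{i+1}(d)=1$. Otherwise
$d^{(i)}d^{(i+1)}=1$. In both cases $w_i$ is an eigenvector of
$\Ad(d)$. Next, \eqref{primitive} applies to the two pairs
$(e_i,e_{i+2})$ and $(d^{(i)},d^{(i+2)})$, in one order or the
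other. Since $S$ vanishes on commuting elements, we get
$S(a_i,a_{i+2})=S(e_i,e_{i+2})$, which is again an eigenvector of
$\Ad(d)$. So if $y$ is one of the relators in (R3) and (R4), then
$\Pi y\Pi=TyT\otimes kF$. It follows that $\tet_q=\square_q\otimes
kF$, where $\square_q$ is the quotient of $T$ by (R3) and (R4).

It remains to treat $\square_q$. Put $T'=k\langle a_0,a_2\rangle$
and $T''=k\langle a_1,a_3\rangle$. The relations (R3) move $a_1,a_3$
to the right of $a_0,a_2$ and have no ambiguities, so the quotient
of $T$ by (R3) is $T'\otimes T''$. In this quotient, identifying
$(a_0,a_2)$ with $(E_1,E_2)$, we have
$$a_1y=q^{(\alpha_1,|y|)}ya_1+(1-Q)\partial'_1(y)
+(1-Q^{-1})\overline{\partial}{}'_2(y)$$
for homogeneous $y\in T'$, where $\overline{\partial}{}'_2$ is the
operator $\partial'_2$ for the parameter $q^{-1}$. Hence $a_1$
commutes up to a nonzero scalar with $S(a_0,a_2)$ and with
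$S(a_2,a_0)$. By rotation, each $S(a_i,a_{i+2})$ commutes up to a
nonzero scalar with $a_{i+1}$ and with $a_{i-1}$. Thus the ideal
generated by (R4) is $J'\otimes T''+T'\otimes J''$, where $J'$ and
$J''$ are the corresponding ideals of $T'$ and $T''$. Therefore
$\square_q=A_q\otimes A_q$.
\end{proof}

Let $N_q$ be the algebra with generators $a_i$ $(i\in\bbz_4)$ and
relations
$$a_{i+1}a_i=Qa_ia_{i+1},\qquad S(a_i,a_{i+2})=0.$$
It is a $\bbz^4$-graded twisted tensor product of two copies of
$A_q$. The group $F$ acts on it by $g\cdot a_i=\chi_i(g)a_i$.

\begin{lemma}\label{derivations}
Let $d\in\{d_0,d_1\}$. There are linear operators $\partial^d_i$
$(i\in\bbz_4)$ on $N_q$ such that
$$\partial^d_i(a_j)=\delta_{ij},\qquad
\partial^d_i(yz)=\partial^d_i(y)(d^{(i)}\cdot z)+y\partial^d_i(z).$$
The common kernel of these four operators is $k$.
\end{lemma}
\begin{proof}
The formulas define operators on the free algebra. They kill the
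elements $a_{j+1}a_j-Qa_ja_{j+1}$ by \eqref{values}. On $k\langle
a_i,a_{i+2}\rangle$, the pair $(\partial^d_i,\partial^d_{i+2})$ is
the pair $(\partial_1,\partial_2)$ for the parameter $q$ if
$d^{(i)}=d_i$, and for the parameter $q^{-1}$ if $d^{(i)}=d_{i-1}$.
So the operators also kill the elements $S(a_j,a_{j+2})$, and they
descend to $N_q$.

If $y$ is a polynomial in $a_0,a_2$, then
$\partial^d_i(yz)=y\partial^d_i(z)$ for $i=1,3$. By Lemma
\ref{nondeg}, an element killed by $\partial^d_1$ and $\partial^d_3$
is therefore a polynomial in $a_0,a_2$. If it is also killed by
$\partial^d_0$ and $\partial^d_2$, then it is a scalar by the same
lemma.
\end{proof}

Now consider
$$B=\tet_{q_1}\otimes\cdots\otimes\tet_{q_n},\qquad
N=N_{q_1}\otimes\cdots\otimes N_{q_n},\qquad G=F^n.$$
We write $a_{i,s}$, $d^{(i)}_s$ and $\partial^d_{i,s}$ for $a_i$,
$d^{(i)}$ and $\partial^d_i$ in the $s$-th factor. Let $N_m$ be the
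part of $N$ of total degree $m$. Let $B_m$ be the span of the
elements $yg$, where $g\in G$ and $y$ is a monomial of degree at
most $m$ in the $a_{i,s}$, and put $B_{-1}=0$. By (R2), this is an
algebra filtration, and by Proposition \ref{decomposition},
$$B_0=kG,\qquad \gr B=N\rtimes G.$$
The \emph{leading term} of an element of $B_m\setminus B_{m-1}$ is
its class in $\gr_mB$, and $m$ is its \emph{degree}. The
\emph{support} of $Z=\sum_hz_hh\in\gr B$, with $z_h\in N$, is
$\{h\in G\mid z_h\neq0\}$. Conjugation by $g\in G$ acts on $\gr B$
by
$$g\cdot Z=\sum_h(g\cdot z_h)\,ghg^{-1}.$$
Recall that a free group, and hence $G$, has a total order which is
invariant under left and right multiplication.

\begin{lemma}\label{support}
If $Z\in\gr B$ and $g\cdot Z=cZ$ for some $g\in G$ and $c\in
k^\times$, then $Z$ is supported on the centralizer of $g$. If
moreover $Z\in kG$ and $c\neq1$, then $Z=0$.
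\end{lemma}
\begin{proof}
Conjugation by $g$ is an order preserving permutation of the finite
support of $Z$, so it fixes the support pointwise. For $Z\in kG$
this gives $g\cdot Z=Z$.
\end{proof}

\begin{theorem}\label{units}
The algebra $B$ is a domain, and its units are the elements $\lambda
g$ with $\lambda\in k^\times$ and $g\in G$.
\end{theorem}
\begin{proof}
We first show that $N$ is a domain, by the familiar device of taking
highest derivatives. It suffices to prove $yz\neq0$ for nonzero
$\bbz^{4n}$-homogeneous $y,z$. We use induction on the total degree
of $yz$. If $y$ and $z$ are not both scalars, then by Lemma
\ref{derivations} some $\partial=\partial^{d_0}_{i,s}$ does not kill
both. Let $l,l'$ be maximal with $\partial^ly\neq0$ and
$\partial^{l'}z\neq0$. Then $l+l'>0$, and $\partial^{l+l'}(yz)$ is
the product of $\partial^l(y)\partial^{l'}(z)$, a power of $q_s^2$
and a Gaussian binomial coefficient in $q_s^2$. This is nonzero by
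induction, so $yz\neq0$.

By comparing the largest elements of supports, we see that $N\rtimes
G$ is a domain. Hence $B$ is a domain and degrees add under
multiplication. In particular, a unit and its inverse lie in $kG$.
Comparing both the largest and the smallest elements of their
supports shows that each support has one element.
\end{proof}

\section{Homomorphisms into tensor products of $q$-tetrahedron algebras}
We begin this section by solving the pair of equations (R2) in a
tensor power of $\tet_q$ when the two units are powers of the free
generators. We then show that every homomorphism other than a
character can be brought to this situation, and we deduce the
results on automorphisms and comultiplications.

\subsection{Eigenvectors of units and their second highest terms}
In this subsection, $B=\tet_q^{\otimes n}$ with $n\geq1$, and $F$ is
embedded diagonally in $G=F^n$. Let $d\in\{d_0,d_1\}$ and $l\neq0$.
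The centralizer of $d^l$ in $G$ is $\langle d\rangle^n$. Moreover,
$d$ is diagonalizable on $N$ and its eigenvalues are powers of $Q$.
Since $Q$ is not a root of unity, every eigenvector of $d^l$ in $N$
is an eigenvector of $d$.

Let $m\geq1$ and $x\in N_m$. Represent $x$ by a homogeneous
polynomial of degree $m$ in the $a_{i,s}$, and evaluate this
polynomial in $B$. The relations (R3) differ from those of $N$ only
by constants, so the value is well defined modulo $B_{m-2}$. We
denote it again by $x$, and we write $\equiv$ for congruence modulo
$B_{m-2}$. Thus, if $X\in B$ has the leading term $x\in N_m$, then
$$X\equiv x+Y\qquad\text{for a unique } Y\in\gr_{m-1}B.$$
Define
$$\tau_d(x)=\sum_{s=1}^n\sum_{i\in\bbz_4}
\partial^d_{i,s}(x)\,d^{(i)}_s\ \in\ \gr_{m-1}B.$$
It is supported on $\langle d\rangle^n\setminus\{1\}$.

\begin{lemma}\label{tau}
Let $m\geq1$ and $0\neq x\in N_m$, and suppose that $d\cdot x=bx$
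with $b\in k^\times$. Then we have the following:
\begin{enumerate}
\item there is an $\widetilde x\in B_m$ with $\widetilde x\equiv
x-\tau_d(x)$ and $\Ad(d)\widetilde x=b\widetilde x$;
\item $d^l\cdot\tau_d(x)\neq b^l\tau_d(x)$ for every $l\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent $x$ by a combination of monomials of degree $m$ on each of
which $d$ acts by $b$. Let $\widetilde x$ be its value at the
elements $a_{i,s}-d^{(i)}_s$. By \eqref{eigen}, $\Ad(d)\widetilde
x=b\widetilde x$. In the expansion of $\widetilde x$, the terms with
two or more factors $d^{(i)}_s$ lie in $B_{m-2}$. Moving the group
element to the right in the terms with one such factor gives
$-\tau_d(x)$. This proves (1).

The element $d$ acts on the term $\partial^d_{i,s}(x)d^{(i)}_s$ by
the scalar $b\chi_i(d)^{-1}$. Hence
$$d^l\cdot\tau_d(x)-b^l\tau_d(x)
=b^l\sum_{s,i}(\chi_i(d)^{-l}-1)\,\partial^d_{i,s}(x)\,d^{(i)}_s,$$
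and the scalars $\chi_i(d)^{-l}-1$ are nonzero. By \eqref{pairs},
two terms with the same group element belong to different
eigenvalues of $d$, so there is no cancellation. At least one term
is nonzero by Lemma \ref{derivations}. This proves (2).
\end{proof}

\begin{lemma}\label{second}
Let $X\equiv x+Y$ have the leading term $x\in N_m$, where $m\geq1$.
Suppose that
$$\Ad(d^l)(X-U)=c(X-U)$$
for some $l\neq0$, $U\in kd^l$ and $c\in k^\times$. Put $\overline
U=U$ if $m=1$ and $\overline U=0$ otherwise. Then the element
$Z=Y-\overline U+\tau_d(x)$ satisfies $d^l\cdot Z=cZ$, and $Y$ is
supported on $\langle d\rangle^n$.
\end{lemma}
\begin{proof}
Taking leading terms gives $d^l\cdot x=cx$, so $d\cdot x=bx$ with
$b^l=c$. Take $\widetilde x$ as in Lemma \ref{tau}. Then
$X-U-\widetilde x$ lies in $B_{m-1}$, its class in $\gr_{m-1}B$ is
$Z$, and $\Ad(d^l)$ multiplies it by $c$. So $d^l\cdot Z=cZ$. By
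Lemma \ref{support}, $Z$ is supported on $\langle d\rangle^n$, and
hence so is $Y$.
\end{proof}

\begin{Prop}\label{twounits}
Let $\{d,f\}=\{d_0,d_1\}$ and $l,l'\neq0$. Let $X\in B$, $U\in kd^l$
and $U'\in kf^{l'}$ satisfy
$$\Ad(d^l)(X-U)=c(X-U),\qquad \Ad(f^{l'})(X-U')=c'(X-U'),$$
where $c,c'\in k\setminus\{0,1\}$. Then one of the following holds:
\begin{enumerate}
\item $X=U=U'=0$;
\item $n=1$, and $X=\mu a_i$, $U=\mu d^{(i)}$, $U'=\mu f^{(i)}$ for
some $i\in\bbz_4$ and $\mu\in k^\times$.
\end{enumerate}
\end{Prop}
\begin{proof}
If $X\in kG$, then $X=U=U'$ by Lemma \ref{support}. Since $d^l\neq
f^{l'}$, we are in case (1).

Assume that $X$ has degree $m\geq1$. Its leading term $x$ is an
eigenvector of $d^l$ and of $f^{l'}$. By Lemma \ref{support}, it is
supported on $\langle d\rangle^n\cap\langle f\rangle^n=\{1\}$. So
$x\in N_m$, and $x$ is an eigenvector of $F$. Write $X\equiv x+Y$.
Applying Lemma \ref{second} to both equations, we find that $Y$ is
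supported on $\{1\}$ as well. Therefore the part of $Z=Y-\overline
U+\tau_d(x)$ supported away from $1$ is $\tau_d(x)-\overline U$, and
$d^l$ multiplies this part by $c$. For $m\geq2$ we have $\overline
U=0$, and this contradicts Lemma \ref{tau}(2).

Hence $m=1$. Now $Z\in kG$, so $Z=0$ by Lemma \ref{support}. Thus
$Y=0$ and $U=\tau_d(x)$, and in the same way $U'=\tau_f(x)$. The
characters $\chi_i$ are distinct, so $X=x=\sum_s\mu_sa_{i,s}$ for a
single $i$, with the $\mu_s\in k$ not all zero. Then
$U=\sum_s\mu_sd^{(i)}_s$. This is a multiple of the diagonal element
$(d^l,\dots,d^l)$ only if $n=1$, and so we are in case (2).
\end{proof}

For the rest of this subsection, let $n=1$. Every $g\in F$ is
uniquely a product $g=s_1\cdots s_t$ of \emph{syllables}, that is,
of nontrivial powers of $d_0$ and of $d_1$ taken alternately. We
call $d$ the \emph{letter} of the syllable $d^l$.

Let $V$ be the set of subgroups of $F$ conjugate to $\langle
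d_0\rangle$ or $\langle d_1\rangle$. It is the vertex set of the
Bass--Serre tree of the free product $\langle d_0\rangle*\langle
d_1\rangle$ (see \cite{Se}). Distinct members of $V$ intersect
trivially. Each member has a unique \emph{normal form} $u\langle
d\rangle u^{-1}$, in which $u$ does not end with a syllable of
letter $d$. For $Y\in\gr B$, put
$$V(Y)=\{v\in V\mid\text{the support of $Y$ meets }v\setminus\{1\}\}.$$
This set is finite, and $V(g\cdot Y)=\{gvg^{-1}\mid v\in V(Y)\}$.

Fix $m\geq1$ and a nonzero $x\in N_m$ on which $F$ acts by a
character $\psi$. For $g\in F$, define $\delta(g)\in\gr_{m-1}B$ by
$$\Ad(g)x\equiv\psi(g)x+\delta(g).$$

\begin{lemma}\label{path}
Let $g=s_1\cdots s_t$, and let $f_j$ be the letter of the syllable
$s_j$. Then
$$V(\delta(g))=\{v_1,\dots,v_t\},\qquad
v_j=(s_1\cdots s_{j-1})\langle f_j\rangle(s_1\cdots s_{j-1})^{-1}.$$
\end{lemma}
\begin{proof}
By Lemma \ref{tau}(1),
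$\delta(d^l)=d^l\cdot\tau_d(x)-\psi(d)^l\tau_d(x)$. For $l\neq0$,
this element is nonzero by Lemma \ref{tau}(2), and it is supported
on $\{d,d^{-1}\}$. From $\delta(gh)=\psi(h)\delta(g)+g\cdot\delta(h)$
we obtain
$$\delta(g)=\sum_{j=1}^t\psi(s_{j+1}\cdots s_t)\,
(s_1\cdots s_{j-1})\cdot\delta(s_j).$$
The $j$-th term is nonzero and is supported on $v_j\setminus\{1\}$.
The $v_j$ are given in normal form, so they are distinct.
\end{proof}

\begin{Cor}\label{elliptic}
Let $g\in F$. If $\Ad(g)$ has an eigenvector in $B$ with the leading
term $x$, then $g$ is conjugate to a power of $d_0$ or of $d_1$.
\end{Cor}
\begin{proof}
Suppose not. Conjugation by an element of $F$ multiplies the leading
term $x$ by a scalar, so we may replace $g$ by a conjugate. Thus we
may assume that $g=s_1\cdots s_t$ with $t\geq2$ even. Write the
eigenvector as $x+Y$ modulo $B_{m-2}$. Its eigenvalue is $\psi(g)$,
and so
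\begin{equation}\label{coboundary}
\delta(g)=\psi(g)Y-g\cdot Y.
\end{equation}

Use the notation of Lemma \ref{path}, and put $v(\nu)=g^\nu
v_1g^{-\nu}$ for $\nu\in\bbz$. For $\nu>0$, the word in the normal
form of $v(\nu)$ has $\nu t$ syllables and begins with $s_1$. For
$\nu<0$, it has $|\nu|t-1$ syllables and begins with $s_t^{-1}$,
whose letter is not $f_1$. Hence the $v(\nu)$ are distinct, and by
Lemma \ref{path}, $V(\delta(g))$ contains exactly one of them,
namely $v(0)$.

If $V(Y)$ contains no $v(\nu)$, then by \eqref{coboundary} neither
does $V(\delta(g))$. Otherwise, let $\nu_0$ and $\nu_1$ be the
smallest and the largest $\nu$ with $v(\nu)\in V(Y)$. Then by
\eqref{coboundary}, $V(\delta(g))$ contains both $v(\nu_0)$ and
$v(\nu_1+1)$. Each case gives a contradiction.
\end{proof}

\subsection{Automorphisms and comultiplications}
Let $\varphi$ be a homomorphism from $\tet_p$ to some algebra. Put
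$P=p^2$, $X_j=\varphi(a_j)$ and $D_j=\varphi(d_j)$. Then
$D_jD_{j+2}=1$, and (R2) gives
\begin{equation}\label{images}
\begin{aligned}
\Ad(D_j)(X_j-D_j)&=P(X_j-D_j),\\
\Ad(D_{j-1})(X_j-D_{j-1})&=P^{-1}(X_j-D_{j-1}).
\end{aligned}
\end{equation}

\begin{lemma}\label{commuting}
If the target of $\varphi$ is a domain and $D_0D_1=D_1D_0$, then
$\varphi=\varepsilon_\pm$.
\end{lemma}
\begin{proof}
All the $D_j$ commute. By \eqref{images},
\begin{align*}
\Ad(D_{j-1})\Ad(D_j)X_j&=X_j+(1-P)(D_j-D_{j-1}),\\
\Ad(D_j)\Ad(D_{j-1})X_j&=X_j+(P^{-1}-1)(D_j-D_{j-1}).
\end{align*}
The left hand sides are equal and $P\neq1$, so $D_j=D_{j-1}$ for all
$j$. The common value has square $1$, and hence it is $\pm1$. Now
\eqref{images} gives $X_j=D_j$.
\end{proof}

\begin{theorem}\label{onefactor}
Let $\varphi:\tet_p\to\tet_q$ be a homomorphism different from
$\varepsilon_+$ and $\varepsilon_-$. Then there are $g\in F$,
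$e\in\{0,1\}$ and $c\in\bbz_4$ such that one of the following holds:
\begin{enumerate}
\item $p^2=q^2$ and $\varphi=\Ad(g)\circ\sigma^e\circ\rho^c$;
\item $p^2=q^{-2}$ and
$\varphi=\Ad(g)\circ\sigma^e\circ\rho^c\circ\theta$.
\end{enumerate}
In particular, $\varphi$ is an isomorphism.
\end{theorem}
\begin{proof}
By Theorem \ref{units}, $D_j\in k^\times g_j$ for some $g_j\in F$
with $g_{j+2}=g_j^{-1}$. By Lemma \ref{commuting}, $g_0$ and $g_1$
do not commute. As $F$ is free, their centralizers intersect
trivially.

We first consider leading terms. If $X_j\in kF$, then \eqref{images}
and Lemma \ref{support} give $D_j=X_j=D_{j-1}$, which is impossible.
So $X_j$ has positive degree. Its leading term $y_j$ is an
eigenvector of $g_0$ and of $g_1$, and hence it lies in $N$ by Lemma
\ref{support}. By \eqref{images}, the element $g_0^ag_1^b$ acts on
$y_0$ by $P^{a+b}$ and on $y_1$ by $P^{b-a}$. It acts trivially on
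both only if $a=b=0$. The action of $F$ on $N$ factors through the
abelianization $\bbz^2$, so the images of $g_0,g_1$ generate a
subgroup of finite index in $\bbz^2$. Thus $y_0$ is an eigenvector
of nonzero powers of $d_0$ and of $d_1$, and therefore of $F$. We
apply the results of the previous subsection with $x=y_0$.

The elements $X_0-D_0$ and $X_0-D_3$ have the leading term $x$, and
they are eigenvectors of $\Ad(g_0)$ and $\Ad(g_3)$ respectively. By
Corollary \ref{elliptic}, after composing $\varphi$ with an inner
automorphism we may assume that
$$g_0=d^l,\qquad g_3=uf^{l'}u^{-1},$$
where $d,f\in\{d_0,d_1\}$, $l,l'\neq0$ and $u\in F$. Conjugating
further by a power of $d$, we may assume that $u$ is a shortest
element of $\langle d\rangle u\langle f\rangle$. Then $u$ neither
begins with a syllable of letter $d$ nor ends with one of letter
$f$. These conjugations only rescale the leading term of $X_0$,
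which we still call $x$.

We claim that $u=1$. Write
$$X_0\equiv x+Y,\qquad \psi(u)\Ad(u^{-1})X_0\equiv x+Y'.$$
Apply Lemma \ref{second} to the first equation of \eqref{images} for
$j=0$, and to the conjugate by $u^{-1}$ of the second. It shows that
$Y$ is supported on $\langle d\rangle$ and $Y'$ is supported on
$\langle f\rangle$. Applying $\Ad(u)$ to the second congruence gives
$$\delta(u)=\psi(u)Y-u\cdot Y'.$$
Hence $V(\delta(u))\subseteq\{\langle d\rangle,u\langle f\rangle
u^{-1}\}$. Suppose that $u\neq1$, and let $f_1$ be the letter of its
first syllable. By Lemma \ref{path}, $\langle f_1\rangle\in
V(\delta(u))$. But $f_1\neq d$, and $\langle f_1\rangle\neq u\langle
f\rangle u^{-1}$ by the uniqueness of normal forms. This proves the
claim. Since $g_0$ and $g_3$ do not commute, we also have $d\neq f$.

Now Proposition \ref{twounits} applies to the equations
\eqref{images} for every $j$. It gives $\mu_j\in k^\times$ and
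$i_j\in\bbz_4$ such that
$$X_j=\mu_ja_{i_j},\qquad
\{D_j,D_{j-1}\}=\{\mu_jd_{i_j},\,\mu_jd_{i_j-1}\}.$$
So the $\mu_j$ have a common value $\mu$, and $D_j=\mu d_{\pi(j)}$
for a map $\pi:\bbz_4\to\bbz_4$ with $\pi(j)-\pi(j-1)=\pm1$. From
$D_jD_{j+2}=1$ we get $\mu=\pm1$ and $\pi(j+2)=\pi(j)+2$. Hence the
sign of $\pi(j)-\pi(j-1)$ does not depend on $j$.

If $\pi(j)=c+j$, then $i_j=c+j$, and comparing \eqref{images} with
(R2) gives $P=Q$. This is case (1). If $\pi(j)=c-j$, then
$i_j=c+1-j$ and $P=Q^{-1}$. This is case (2).
\end{proof}

The first part of the next corollary answers \cite[Problem
19.3]{IT}.

\begin{Cor}\label{aut}
We have the following:
\begin{enumerate}
\item $\Aut(\tet_q)=\langle\sigma\rangle\times(\Ad(F)\rtimes
\langle\rho\rangle)\cong\{\pm1\}\times(F\rtimes\bbz_4)$, where the
generator of $\bbz_4$ acts on $F$ by $d_0\mapsto d_1\mapsto
d_0^{-1}$, and $\{\pm1\}$ is trivial in characteristic $2$;
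\item $\tet_p\cong\tet_q$ if and only if $p^2=q^{\pm2}$;
\item every endomorphism of $\tet_q$ other than $\varepsilon_\pm$ is
an automorphism.
\end{enumerate}
\end{Cor}
\begin{proof}
By Theorem \ref{onefactor}, only the group structure in (1) remains
to be checked. The automorphisms $\Ad(g)\circ\rho^c$ preserve $F$.
Their restrictions to $F$ are distinct, since $F$ has trivial center
and $\rho$ has order $4$ on the abelianization of $F$. The
automorphism $\sigma$ commutes with $\rho$, and it commutes with
$\Ad(g)$ because $\sigma(g)=\pm g$. It does not preserve $F$ unless
the characteristic is $2$, in which case it is the identity.
\end{proof}

\begin{theorem}\label{manyfactors}
Let $\varphi:\tet_p\to\tet_{q_1}\otimes\cdots\otimes\tet_{q_n}$ be a
homomorphism. Then either $\varphi=\varepsilon_\pm$, or $\varphi$
maps $\tet_p$ isomorphically onto one of the tensor factors.
\end{theorem}
\begin{proof}
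Let $\varphi_s:\tet_p\to\tet_{q_s}$ be obtained from $\varphi$ by
applying $\varepsilon_+$ to all factors except the $s$-th. By
Theorem \ref{units}, $D_j$ is a tensor product of units, and so
$$D_j\in k^\times\,\varphi_1(d_j)\otimes\cdots\otimes\varphi_n(d_j).$$
By Theorem \ref{onefactor}, each $\varphi_s$ is a character or an
isomorphism. Let $t$ be the number of isomorphisms among them. If
$t=0$, then the $D_j$ are scalars and $\varphi=\varepsilon_\pm$ by
Lemma \ref{commuting}.

Assume that $t\geq1$. After reordering the factors, we use these $t$
isomorphisms to identify the target with $\tet_p^{\otimes t}\otimes
C$, where $C$ is the tensor product of the remaining factors. Then
$D_j=U_j\otimes1$, where $U_j$ is a nonzero multiple of the diagonal
element $d_j\otimes\cdots\otimes d_j$. Choose a basis $\mathcal B$
of $C$ containing $1$, and write $X_j=\sum_{b\in\mathcal
B}X_{j,b}\otimes b$.

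By \eqref{images}, each $X_{j,b}$ satisfies the hypotheses of
Proposition \ref{twounits} in $\tet_p^{\otimes t}$. For $b\neq1$ we
have $U=U'=0$, and so $X_{j,b}=0$. For $b=1$ we have $U=U_j\neq0$
and $U'=U_{j-1}$, and so $t=1$. Thus the image of $\varphi$ lies in
the unique factor for which $\varphi_s$ is an isomorphism, and
$\varphi$ coincides with this $\varphi_s$.
\end{proof}

We can now answer \cite[Problem 19.2]{IT}.

\begin{theorem}\label{nohopf}
There are no algebra homomorphisms
$\Delta:\tet_q\to\tet_q\otimes\tet_q$ and $\varepsilon:\tet_q\to k$
such that
$$(\varepsilon\otimes\mathrm{id})\circ\Delta=\mathrm{id}
=(\mathrm{id}\otimes\varepsilon)\circ\Delta.$$
In particular, the algebra $\tet_q$ has no structure of a Hopf
algebra, a bialgebra or a quasi-bialgebra.
\end{theorem}
\begin{proof}
By Theorem \ref{manyfactors}, the image of $\Delta$ lies in
$\tet_q\otimes1$ or in $1\otimes\tet_q$. Hence one of the two
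composites takes its values in $k$. It cannot be the identity, since
$\tet_q\neq k$ by Proposition \ref{decomposition}.
\end{proof}

\begin{remark}
Our results do not describe the two-sided ideals of $\tet_q$, which
are the subject of \cite[Problem 19.4]{IT}. Also, as in \cite{IT},
we have assumed that $q$ is not a root of unity. If $Q\neq1$ has
finite order $l$, then $E_1^l$ is killed by $\partial_1$ and
$\partial_2$, so Lemma \ref{nondeg} fails. It would be interesting
to know whether new automorphisms appear in that case.
\end{remark}

\end{document}
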